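\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[left=3cm, right=3cm, top=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rim}{\textup{rim}}
\newcommand{\Ball}{\textup{Ball}}
\newcommand{\dom}{\textup{dom}}

\title{Baire measurable colorings in non-amenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Baire measurable version of K\H{o}nig's edge coloring theorem. A Borel graph with a Borel bipartition and maximum degree $\Delta$ has a Baire measurable $\Delta$-edge coloring, even from lists, provided its infinite $\Delta$-regular components are non-amenable. The best general bound for these graphs was $\Delta+1$. We also construct Cayley graphs that are $3$-colorable, Baire measurably in every free Borel action, but whose invariant random colorings need arbitrarily many colors. This answers a question of Lyons and Schramm.
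\end{abstract}

\maketitle

\section{Introduction}

Non-amenability is known to produce Baire measurable perfect matchings in regular bipartite graphs and in vertex-transitive graphs. This paper is about splitting the \emph{entire} edge set into as few matchings as possible. Our main result is a Baire measurable form of the theorems of K\H{o}nig and Galvin:

\begin{theorem}\label{main}
Let $G$ be a Borel graph with a Borel bipartition and all degrees at most $\Delta$. Suppose that every infinite $\Delta$-regular component of $G$ is non-amenable. Then $G$ has a Borel $\Delta$-edge coloring on a Borel comeager invariant set.

More generally, given Borel lists $L(e)\subseteq\Nat$ of size $\Delta$, there is a Borel edge coloring on a Borel comeager invariant set that gives each edge $e$ a color from $L(e)$.
\end{theorem}

\begin{corollary}\label{maincor}
On a Borel comeager invariant set, every non-amenable $\Delta$-regular Borel graph with a Borel bipartition is the disjoint union of $\Delta$ Borel perfect matchings.
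\end{corollary}

The existence of one perfect matching in Corollary~\ref{maincor} follows from work of Marks and Unger \cite{MU}, whose method Kastner and Lyons \cite{KL} extended to non-bipartite vertex-transitive graphs. These results cannot be iterated, since deleting a perfect matching may destroy non-amenability. Indeed, one eventually reaches a $2$-regular graph, and such a graph need not have a Baire measurable perfect matching \cite{La}.

Bowen and Weilacher \cite{BW} proved that $\Delta+1$ colors suffice Baire measurably in every bipartite Borel graph; see \cite{QW,BBW} for bounds in the non-bipartite case. To our knowledge, $\Delta$ colors were known to suffice only for special families, such as regular forests of degree at least three \cite{trees} and certain Schreier graphs of abelian or two-ended groups \cite{We,two}. Corollary~\ref{maincor} is false, already for forests, in the Borel setting \cite{Ma} and in the measurable setting \cite{Kun}. In Section~4 we show that non-amenability cannot be replaced by one-endedness.

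Our proof does use that the bipartition is Borel, which \cite{MU} and \cite{BW} do not, and we do not know whether this assumption can be dropped. Nevertheless, Theorem~\ref{main} has consequences for graphs with no bipartition at all.

\begin{corollary}\label{bijections}
Let $G$ be a $\Delta$-regular Borel graph with expansion constant $\delta>0$. The following hold on a Borel comeager invariant set.
\begin{enumerate}
\item There are Borel bijections $T_1,\ldots,T_\Delta$ such that the neighbors of each vertex $x$ are exactly $T_1x,\ldots,T_\Delta x$.
\item If $\Delta=2d$ and $\delta>d$, then $G$ is the Schreier graph of a Borel action of the free group $\F_d$ with its standard generators.
\end{enumerate}
\end{corollary}

For strongly expanding graphs, part (2) strengthens the balanced orientation theorem of \cite{KL}. It is a Baire measurable counterpart of the Schreier decorations studied in \cite{BHT}.

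Our second theorem concerns vertex colorings. For perfect matchings in non-amenable Cayley graphs, the Baire measurable results run parallel to results on invariant random processes \cite{LN,CL}, as Kastner and Lyons emphasize. Lyons and Schramm asked whether every Cayley graph of chromatic number $k$ has an invariant random $k$-coloring (see \cite{LN}). We show that the answer is negative, and that here the two settings can be arbitrarily far apart.

\begin{theorem}\label{vertex}
For every $N\geq2$ there is a finite generating set $S$ of $\F_2$ such that:
\begin{enumerate}
\item the Cayley graph has chromatic number $3$, and the Schreier graph of every free Borel action of $\F_2$ has a Borel $3$-coloring on a Borel comeager invariant set;
\item every invariant random independent set in the Cayley graph has density less than $1/N$, so there is no invariant random $N$-coloring.
\end{enumerate}
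\end{theorem}

The idea behind Theorem~\ref{main} is to relax the problem until it has some slack. For perfect matchings this is familiar: one finds two one-sided matchings and combines them by Cantor--Schr\"oder--Bernstein. We find a nested sequence of one-sided assignments and combine them by Galvin's stable matching argument \cite{Ga}. The advantage of the relaxed problem is that unused capacity can be moved along alternating paths. This lets us choose each assignment so that enough slack is left for the next one.

\section{Notation}

Graphs are simple and locally finite, and colorings are proper. A \textbf{Borel graph} $G$ has a Polish vertex set $V(G)$ and a Borel edge set $E(G)$. A \textbf{Borel subgraph} may have any Borel subset of $V(G)$ as its vertex set. A set is \textbf{invariant} if it is a union of components. A \textbf{Borel bipartition} is a partition of the vertices into Borel sets $A$ and $B$ such that every edge joins $A$ to $B$.

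We write $N(v)$ for the set of neighbors of $v$ and $\partial F$ for the set of edges with exactly one endpoint in $F$. The set of vertices at distance at most $r$ from $F$ is $\Ball_r(F)$, and $G-F$ is obtained by deleting the vertices in $F$. For a function $\kappa$ on vertices, $\kappa(F)=\sum_{v\in F}\kappa(v)$.

A bounded-degree graph is \textbf{non-amenable}, with \textbf{expansion constant} $\delta>0$, if $|\partial F|\geq\delta|F|$ for all finite sets of vertices $F$. We call a set $Q$ of vertices \textbf{pervasive} in a graph $H$ if, for every finite $F$, each infinite component of $H-F$ meets $Q$. Each such component then contains infinitely many points of $Q$.

We use three standard facts without further comment. By the Lusin--Novikov theorem, quantifying over finite configurations in the component of a vertex, and choosing among them, are Borel operations. For each $r$, the vertex set of a Borel graph is a countable union of Borel sets whose points are at pairwise distance greater than $r$ \cite{KST}. Finally, if one vertex can be selected from each component in a Borel way, then any solvable coloring problem with finite Borel lists has a Borel solution: enumerate each component and take the lexicographically least solution.

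\section{Edge colorings}

We begin with the classical statement, which passes to infinite graphs by compactness.

\begin{theorem}[K\H{o}nig, Galvin \cite{Ga}]\label{classical}
A bipartite graph with all degrees at most $\Delta$ has an edge coloring from any lists of size $\Delta$.
\end{theorem}

The proof of Theorem~\ref{main} goes through the following weakening of an edge coloring.

\begin{definition}
Let $H$ be a graph with bipartition $A\sqcup B$. A \textbf{$\Delta$-ranking} is a map $c:E(H)\to\{1,\ldots,\Delta\}$ such that
\begin{itemize}
\item the edges at each $b\in B$ have distinct ranks, and
\item for each $a\in A$ and each $j$, at most $j$ edges at $a$ have rank at most $j$.
\end{itemize}
\end{definition}

There are three steps. We show that a Borel ranking yields a Borel edge coloring (Lemma~\ref{galvin}). We prove a variant of Hall's theorem that leaves unused capacity on a pervasive set (Theorem~\ref{hall}). Then we apply this variant $\Delta-1$ times to obtain a ranking (Lemma~\ref{rankings}).

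The first step is Galvin's proof, together with the observation that the Gale--Shapley algorithm \cite{GS} is Borel. That Galvin's proof does not need to start from an actual edge coloring is well known in the finite setting; see \cite{BKW}.

\begin{lemma}\label{galvin}
Let $H$ be a Borel subgraph of a Borel graph. If $H$ has a Borel bipartition $A\sqcup B$ and a Borel $\Delta$-ranking, then $H$ has a Borel edge coloring from any Borel lists of size $\Delta$.
\end{lemma}

\begin{proof}
Let vertices in $A$ prefer edges of smaller rank, breaking ties by a Borel linear order, and let vertices in $B$ prefer edges of larger rank. Say that $e'$ \textbf{dominates} $e$ if they share an endpoint that prefers $e'$ to $e$. An edge of rank $j$ is dominated by at most $(j-1)+(\Delta-j)=\Delta-1$ edges.

We claim that every Borel set $E\subseteq E(H)$ contains a Borel matching $M$ such that each edge of $E\setminus M$ is dominated by an edge of $M$. Proceed in rounds. In each round, every $a\in A$ proposes its favorite edge of $E$ that has not been rejected, if there is one, and every $b\in B$ rejects all proposals to it except its favorite. By local finiteness the proposal of each $a$ stabilizes, and the final proposals form a Borel matching $M$. Let $ab\in E\setminus M$. If $ab$ was never rejected, then $a$ prefers its final proposal. If it was rejected, then $b$ prefers its final proposal, since the best proposal to $b$ can only improve. This proves the claim.

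For $i=0,1,2,\ldots$ in turn, apply the claim to the uncolored edges whose lists contain $i$, and give color $i$ to the resulting matching. An edge left uncolored would be dominated by edges of $\Delta$ different colors, which is impossible.
\end{proof}

For the second step, fix a Borel graph $G$ and a Borel subgraph $H$ with Borel bipartition $A\sqcup B$, in which every $b\in B$ has a neighbor. Balls and invariance will refer to $G$, and neighbors to $H$. Fix also a Borel set $Q\subseteq A$ and a Borel capacity function $\kappa:A\to\Nat$.

\begin{definition}
For $T\subseteq A$, let $S(T)=\{b\in B:N(b)\subseteq T\}$ and
\[ \rim(T)=\{a\in T: a\in Q\text{ or }a\text{ has a neighbor outside }S(T)\}.\]
We call $T$ \textbf{connected} if it is connected under the relation of having a common neighbor.
\end{definition}

If $m$ assigns a neighbor to each vertex of $B$, then $H_m$ denotes the graph obtained from $H$ by deleting the edges $\{b,m(b)\}$. No vertices are deleted.

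\begin{theorem}\label{hall}
Suppose that $Q$ is pervasive in $H$, and that there is $\ve>0$ such that
\[ \kappa(T)\geq|S(T)|+\ve\,|\rim(T)|\]
for all finite $T\subseteq A$. Then, on a Borel comeager invariant set, there is a Borel map $m:B\to A$ with $m(b)\in N(b)$ and $|m^{-1}(a)|\leq\kappa(a)$ such that
\[ \{a\in A:|m^{-1}(a)|<\kappa(a)\}\]
is pervasive in $H_m$.
\end{theorem}

The proof follows the scheme of \cite{MU} and \cite{KL}: we make decisions near a sparse set of vertices while preserving a strengthened Hall condition. The surplus is no longer proportional to $|T|$, and the next lemma makes up for this.

\begin{lemma}\label{longrim}
Suppose $Q$ is pervasive in $H$. For every finite $F\subseteq V(G)$ and every $K$, there is $R$ such that each finite connected $T\subseteq A$ that meets $F$ and is not contained in $\Ball_R(F)$ satisfies $|\rim(T)\cap\Ball_R(F)|\geq K$.
\end{lemma}

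\begin{proof}
Suppose there is a counterexample $T_R$ for every $R$. Passing to a subsequence, we may assume that these sets contain a common vertex $a\in F$ and converge pointwise. Let $T$ be the connected component of $a$ in the limit. By local finiteness $T$ is infinite. Membership in the rim is determined locally, so $|\rim(T)|<K$.

Let $F'$ be the finite set consisting of $\rim(T)$ and its neighbors. The set $W=T\cup N(T)$ induces an infinite connected subgraph of $H$, and every edge leaving $W$ starts in $F'$. Hence $W\setminus F'$ contains an infinite component of $H-F'$. This component misses $Q$, because $T\cap Q\subseteq\rim(T)$. This is a contradiction.
\end{proof}

A \textbf{commitment} is a pair $p=(m,Z)$, where $m$ is a partial map from $B$ to $A$ with $m(b)\in N(b)$, and $Z\subseteq A$ is such that
\[ \kappa_p(a):=\kappa(a)-|m^{-1}(a)|-1_Z(a)\geq0\quad\text{for all }a\in A.\]
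Thus one unit of capacity is held in reserve at each vertex of $Z$. We write $\dom(p)$ for the domain of $m$, and call $p$ \textbf{total} if $\dom(p)=B$. For finite $T\subseteq A$, put
\[ \sigma_p(T)=\kappa_p(T)-|S(T)\setminus\dom(p)|.\]
By Hall's theorem, $p$ has a total extension if and only if $\sigma_p(T)\geq0$ for all finite $T$. It is enough to check connected $T$, since $\sigma_p$ is additive over components. We say that $p$ is \textbf{$(\ve,C)$-good} if
\[ \sigma_p(T)\geq\max\{0,\ \ve\,|\rim(T)|-C\}\quad\text{for all finite connected }T\subseteq A,\]
and \textbf{good} if this holds for some $\ve>0$ and $C\geq0$.

A commitment is extended by adding \textbf{items}: a value $m(b)=a$, or a vertex $a$ of $Z$. Such an item leaves $\sigma_p(T)$ unchanged if $a\notin T$, and lowers it by at most $1$ if $a\in T$. In particular, if $p$ is $(\ve,C)$-good and $p'$ adds $t$ items to $p$ and has a total extension, then $p'$ is $(\ve,C+t)$-good.

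An edge $ab$ is \textbf{used} by $p=(m,Z)$ if $m(b)=a$, and \textbf{free} if $m(b)$ is defined and differs from $a$. For a finite set $F$ and $y\in V(H)\setminus F$, we say that $p$ \textbf{settles} $(F,y)$ if either
\begin{itemize}
\item there is a path of free edges from $y$ to $Z$ that avoids $F$, or
\item $y$ lies in a finite set $W$ such that every edge of $H-F$ leaving $W$ is used.
\end{itemize}
Extensions of $p$ then settle $(F,y)$ as well. The following lemma is the main point of the proof. We do not try to steer a path of free edges toward unused capacity, but move the capacity onto the path.

\begin{lemma}\label{settle}
Suppose $Q$ is pervasive in $H$ and $p$ is good. For every finite $F$ and $y\in V(H)\setminus F$, some good extension of $p$ by finitely many items settles $(F,y)$.
\end{lemma}

\begin{proof}
Let $p$ be $(\ve,C)$-good, and let $\bar p=(m,Z)$ be a total extension. Let $W$ be the component of $y$ in $H_m-F$. If $W$ is finite, it suffices to add to $p$ the values of $m$ at the vertices of $B$ in or adjacent to $W$.

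Otherwise $W$ contains a ray starting at $y$. By Lemma~\ref{longrim}, this ray has a finite initial segment $P$, with $T_0=V(P)\cap A$ nonempty, such that every finite connected $T\supseteq T_0$ has $\ve\,|\rim(T)|>C$, and hence $\sigma_p(T)>0$.

Draw an arrow $a\to a'$ whenever there is $b\notin\dom(p)$ with $m(b)=a$ and $a'\in N(b)$. Let $T\supseteq T_0$ be the set of vertices reachable from $T_0$ along arrows. It is connected, and $m^{-1}(T)\setminus\dom(p)\subseteq S(T)$. If $T$ were finite and $\kappa_{\bar p}$ vanished on $T$, we would have
\[ \kappa_p(T)=|m^{-1}(T)\setminus\dom(p)|\leq|S(T)\setminus\dom(p)|,\]
contradicting $\sigma_p(T)>0$. So, using K\H{o}nig's lemma if $T$ is infinite, there is a sequence of distinct vertices $a_0\to a_1\to\cdots$ that meets $T_0$ exactly in $a_0$, and that either is infinite or ends at a vertex where $\kappa_{\bar p}>0$. It may consist of $a_0$ alone.

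Let $b_i$ witness the arrow $a_{i-1}\to a_i$. The $b_i$ are distinct because $m(b_i)=a_{i-1}$. Obtain $m'$ from $m$ by setting $m'(b_i)=a_i$ for all $i$. Then $(m',Z)$ is a total extension of $p$ with capacity left at $a_0$, so $(m',Z\cup\{a_0\})$ is also a total extension of $p$. It uses no edge of $P$, since $a_i\notin T_0$ for $i\geq1$. Add to $p$ the values of $m'$ on $V(P)\cap B$, and reserve $a_0$. The result is good and settles $(F,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hall}]
Let $(U_n,r_n)$ enumerate all pairs consisting of a nonempty basic open subset of $V(G)$ and a natural number. We construct increasing Borel commitments $p_n$ such that $p_n$ is $(\ve_n,C_n)$-good. By hypothesis, the empty commitment $p_0$ is $(\ve,0)$-good.

Suppose $p_n$ is given, and let $x\in U_n$. Add to $p_n$ the values of a total extension on $B\cap\Ball_{r_n}(x)$. Then apply Lemma~\ref{settle} finitely many times to settle $(\Ball_{r_n}(x),y)$ for every $y\in V(H)$ at distance $r_n+1$ from $x$. This gives a good finite extension $p^x$ of $p_n$, which we may choose in a Borel way. Say that it adds $t$ items, all of whose vertices lie in $\Ball_s(x)$. Let $R$ be least as in Lemma~\ref{longrim} for
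\[ F=\Ball_s(x),\qquad K=\lceil2(C_n+t)/\ve_n\rceil.\]
The numbers $t,s,R$ are Borel functions of $x$. Since $U_n$ is non-meager, it has a non-meager Borel subset $D_n$ on which they are constant, and whose points are at pairwise distance greater than $2(s+R)$. Let $p_{n+1}=\bigcup_{x\in D_n}p^x$. This is a Borel commitment, because the additions take place in disjoint balls.

We check that $p_{n+1}$ is $(\ve_n/2,C_n+t)$-good. Let $T$ be finite and connected, and let $j$ be the number of $x\in D_n$ such that $T$ meets $\Ball_s(x)$. If $j\leq1$, then $\sigma_{p_{n+1}}(T)$ equals $\sigma_{p_n}(T)$ or some $\sigma_{p^x}(T)$, and both commitments are $(\ve_n,C_n+t)$-good. If $j\geq2$, then Lemma~\ref{longrim} applies in each of $j$ disjoint balls $\Ball_{s+R}(x)$. Hence $|\rim(T)|\geq jK$, and
\[ \sigma_{p_{n+1}}(T)\geq\ve_n|\rim(T)|-C_n-jt\geq\frac{\ve_n}{2}\,|\rim(T)|.\]

Let $(m,Z)=\bigcup_np_n$. Let $X$ be the union of those components of $G$ on which $m$ is total and $Z$ is pervasive in $H_m$. This set is Borel and invariant, and it remains to show that it is comeager. For each $r$, the Borel set $\bigcup\{D_n:r_n=r\}$ is non-meager in every nonempty open set, and hence comeager. So it suffices to show that a point $x$ lying in all of these sets is in $X$.

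Certainly $m$ is total on the component of $x$. Let $F$ be a finite subset of this component, and let $W$ be an infinite component of $H_m-F$ inside it. Choose $r$ such that $\Ball_r(x)$ contains $F$ and meets $W$. Take a ray in $W$ starting in $\Ball_r(x)$, and let $y$ be the vertex following its last visit to this ball. The component of $y$ in $H_m-\Ball_r(x)$ is infinite and contained in $W$. Since $(\Ball_r(x),y)$ is settled, it meets $Z$.
\end{proof}

We now iterate Theorem~\ref{hall}. An isoperimetric inequality is needed only to get started. After that, the capacity left over at each step supplies the surplus for the next.

\begin{lemma}\label{rankings}
Let $H$ be a $\Delta$-regular Borel subgraph of a Borel graph $G$, with Borel bipartition $A\sqcup B$. Suppose there are $0<\delta\leq1$ and a Borel set $Q_0\subseteq A$, pervasive in $H$, such that $|\partial F|\geq\delta\,|F\cap Q_0|$ in $H$ for all finite $F\subseteq V(H)$. Then $H$ has a Borel $\Delta$-ranking on a Borel comeager $G$-invariant set.
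\end{lemma}

\begin{proof}
We assign the ranks in increasing order, discarding a meager invariant set at each step. Suppose ranks $1,\ldots,j$ have been assigned, where $0\leq j\leq\Delta-2$. Let $H_j$ be the graph of unranked edges. We maintain that
\begin{itemize}
\item each $b\in B$ has exactly one edge of each rank $1,\ldots,j$;
\item each $a\in A$ has $j-u(a)$ ranked edges, for some $u(a)\geq0$;
\item if $j\geq1$, then $Q_j=\{a:u(a)>0\}$ is pervasive in $H_j$.
\end{itemize}
We verify the hypothesis of Theorem~\ref{hall} for $H_j$, $Q_j$ and $\kappa=1+u$.

Put $k=\Delta-j\geq2$. In $H_j$, each $b\in B$ has degree $k$ and each $a\in A$ has degree $k+u(a)$. For finite $T\subseteq A$, let $e(T)$ be the number of edges of $H_j$ from $T$ to $B\setminus S(T)$. Counting the edges at $T$ gives $k|T|+u(T)=k|S(T)|+e(T)$. Therefore
\[ k\big(\kappa(T)-|S(T)|\big)=(k-1)\,u(T)+e(T).\]
Also $|\rim(T)|\leq|T\cap Q_j|+e(T)$. If $j\geq1$, then $|T\cap Q_j|\leq u(T)$, so $\ve=1/k$ works. If $j=0$, then $e(T)=|\partial(T\cup S(T))|\geq\delta\,|T\cap Q_0|$, so $\ve=\delta/(2k)$ works.

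Let $m$ be given by Theorem~\ref{hall}, and assign rank $j+1$ to the edges $\{b,m(b)\}$. The new value of $u(a)$ is $\kappa(a)-|m^{-1}(a)|$, so all three properties persist. Once rank $\Delta-1$ has been assigned, give rank $\Delta$ to the remaining edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Delta\leq2$, then every component is finite or a ray, and Theorem~\ref{classical} gives a Borel coloring. So let $\Delta\geq3$. We may treat countably many Borel invariant sets separately. Finite components are again handled by Theorem~\ref{classical}. On the $\Delta$-regular components with expansion constant $1/n$, apply Lemma~\ref{rankings} with $Q_0=A$, and then Lemma~\ref{galvin}.

It remains to treat the components that contain a \textbf{deficient} vertex, meaning one of degree less than $\Delta$. We first trim them so that the deficient vertices become pervasive. Let $f(v)$ be the distance from $v$ to the nearest deficient vertex. Call $K$ a \textbf{dead end} if $\partial K$ is finite and, for some $n\geq0$, $K$ is an infinite component of the subgraph induced on $\{f>n\}$. Each dead end lies in a maximal one, and distinct maximal dead ends are disjoint and non-adjacent.

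Let $K$ be a maximal dead end. Every path from $K$ to a deficient vertex crosses $\partial K$, so the sets $K_t=\{v\in K:f(v)\leq t\}$ are finite. Take $t$ large enough that $K_t$ meets every edge of $\partial K$, and consider the colorings of $\partial K$ that extend to the edges inside $K_t$, all from the given lists. These form a finite set that decreases with $t$, so we may fix the least $t$ at which it has stabilized. By compactness, each of these colorings extends to all edges inside $K$. Delete $K\setminus K_t$, for every $K$, and call the resulting graph $G'$.

It suffices to color $G'$. Indeed, we can then keep the colors on $\partial K$ and recolor inside $K$. This can be done in a Borel way, since the finite nonempty set $\partial K$ lets us select a vertex of $K$.

The deficient vertices of $G'$ are pervasive in $G'$. If not, there is an infinite connected set $W$ in $G'$ with finite boundary, all of whose vertices have degree $\Delta$ in $G'$. Its boundary in $G$ is then the same. If $n$ bounds $f$ on the endpoints of the edges in $\partial W$, then $W\cap\{f>n\}$ is cofinite in $W$, and any of its infinite components is a dead end. But every dead end has only finitely many vertices in $G'$.

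Now attach to each vertex $v$ of $G'$ exactly $\Delta-\deg_{G'}(v)$ disjoint copies of the rooted tree in which every vertex has $\Delta-1$ children, joining their roots to $v$. This gives a $\Delta$-regular graph $H$, to which the Borel bipartition extends. We place the new vertices in $V(G)\times\Nat$, identifying $V(G)$ with the clopen set $V(G)\times\{0\}$, and use $G\cup H$ as the ambient graph. Let $Q_0$ be the set of new vertices in $A$.

If a finite set $F$ contains $n$ new vertices, then these have at least $2n$ children, of which at most $n$ are in $F$. Thus $|\partial F|\geq|F\cap Q_0|$. Moreover, $Q_0$ is pervasive. To see this, take a ray in an infinite component $W$ of $H-F$. If a tail of the ray lies in an attached tree, then it meets $Q_0$. Otherwise a tail lies in $G'$, so $W$ contains infinitely many deficient vertices of $G'$, and hence an entire attached tree. Lemmas~\ref{rankings} and~\ref{galvin} now color $H$, with arbitrary lists on the new edges, on a Borel comeager invariant set.
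\end{proof}

Corollary~\ref{maincor} follows, since each color class of a $\Delta$-edge coloring of a $\Delta$-regular graph is a perfect matching.

\begin{proof}[Proof of Corollary~\ref{bijections}]
For (1), join $(x,0)$ to $(y,1)$ in $V(G)\times\{0,1\}$ whenever $x$ and $y$ are adjacent in $G$. This graph is $\Delta$-regular, with a Borel bipartition and expansion constant $\delta/2$. The matchings from Corollary~\ref{maincor} give the bijections $T_i$.

For (2), we use the theorem of Kastner and Lyons \cite{KL} that a bounded-degree non-amenable Borel graph with even degrees has, on a Borel comeager invariant set, a Borel orientation in which every vertex has in-degree equal to out-degree. Keep only those edges from $(x,0)$ to $(y,1)$ for which $xy$ is oriented from $x$ to $y$. This is a $d$-regular subgraph $H$ of the graph in (1). A finite set $F\subseteq V(H)$ spans no more edges than its projection does in $G$, and hence at most $(d-\delta/2)|F|$ edges. So $|\partial F|\geq(\delta-d)|F|$ in $H$. Lemmas~\ref{rankings} and~\ref{galvin} split $H$ into $d$ perfect matchings, which define the generators of the action.
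\end{proof}

\section{Comparison with perfect matching results}

Bowen, Poulin and Zomback \cite{BPZ} proved that every one-ended regular bipartite Borel graph has a Baire measurable perfect matching. So for a single matching, one-endedness serves as well as non-amenability. For edge colorings it does not.

\begin{theorem}
There is a $3$-regular Borel graph with a Borel bipartition and one-ended components that has no Borel $3$-edge coloring on any Borel comeager invariant set.
\end{theorem}

\begin{proof}
Let $\tau$ be the shift on $2^\Nat$. The vertices are $(x,0)$ and $(x,n,i)$, for $x\in2^\Nat$, $n\geq1$ and $i\in\Z/3\Z$. Join $(x,0)$ to $(\tau x,1,i)$ for all $i$, and join $(x,n,i)$ to $(\tau x,n+1,(-1)^{x_0}i)$. This graph is $3$-regular, and the parity of the level $n$ gives a Borel bipartition. Each component consists of three copies of a one-ended binary tree glued along their leaves, and so is one-ended.

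Consider an edge coloring of a component with colors in $\Z/3\Z$, and let $\gamma_{x,n}(i)$ be the color of the upward edge at $(x,n,i)$. We claim that $\gamma_{x,n}$ is a permutation. The downward edges at the three vertices $(x,n,i)$ form two triples, one for each preimage of $x$ under $\tau$. Their colors define permutations $\alpha$ and $\beta$. This is clear for $n=1$, and follows by induction for larger $n$. Since $\alpha$ and $\beta$ disagree everywhere, $\beta=\alpha+k$ for a constant $k\neq0$. Hence $\gamma_{x,n}=\alpha-k$ is a permutation, with the same sign as $\alpha$ and $\beta$.

Negation is an odd permutation of $\Z/3\Z$, so
\[ \operatorname{sgn}\gamma_{\tau x,n+1}=(-1)^{x_0}\operatorname{sgn}\gamma_{x,n}.\]
Therefore $\operatorname{sgn}\gamma_{x,1}$ changes whenever one coordinate of $x$ is changed. No Borel function on a comeager subset of $2^\Nat$ behaves in this way, since it would be constant on a comeager subset of some cylinder.
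\end{proof}

\section{Vertex colorings}

The proof of Theorem~\ref{vertex} plays Poincar\'e recurrence against a quasimorphism of Rolli \cite{Ro}. For earlier work comparing measurable and topological recurrence outside the amenable setting, see Bergelson and McCutcheon \cite{BM}. For the Baire measurable coloring we use the following result; see also \cite{CJMST} and \cite[Theorem~2.10]{QW}.

\begin{lemma}[Conley--Miller \cite{CM}]\label{asi}
Let $G$ be a locally finite Borel graph and $r\in\Nat$. Some Borel comeager invariant set has a Borel partition $U_0\sqcup U_1$ such that, for each $i$, the graph joining points of $U_i$ at distance at most $r$ has only finite components.
\end{lemma}

Our Cayley graphs have edges $\{g,gs\}$ for $s\in S$, and invariance refers to left translation. The \textbf{density} of an invariant random set is the probability that it contains the identity.

\begin{proof}[Proof of Theorem~\ref{vertex}]
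Let $\F_2=\langle a,b\rangle$. Write $g\in\F_2$ as an alternating product of nonzero powers of $a$ and $b$, and let $q(g)$ be the sum of the signs of the exponents. When two such products are multiplied, some powers cancel in inverse pairs and at most one pair merges. Hence
\begin{equation}\label{defect}
|q(gh)-q(g)-q(h)|\leq1.
\end{equation}
We will take $S$ to be a finite subset of $S_\infty=q^{-1}(6)$. Note that $S_\infty$ generates $\F_2$, since it contains $(ab)^3$, $(ab)^3b$, $(ba)^3$ and $(ba)^3a$.

Let $\mu$ be an invariant probability measure on the subsets of $\F_2$, and let $E_0$ be the event that the random set contains $1$. Suppose $\mu(E_0)>0$. Let $g_k=a$ for odd $k$ and $g_k=b$ for even $k$. By Poincar\'e recurrence, we can choose $n_1,\ldots,n_6\geq1$ successively so that each $E_k=E_{k-1}\cap g_k^{n_k}E_{k-1}$ has positive measure. Then $s=g_6^{n_6}\cdots g_1^{n_1}$ lies in $S_\infty$, and $E_6\subseteq E_0\cap sE_0$.

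So the weak* open sets $\{\mu:\mu(E_0\cap sE_0)>0\}$, for $s\in S_\infty$, cover the compact set of invariant measures of density at least $1/N$. Let $S\subseteq S_\infty$ index a finite subcover, enlarged so that it generates $\F_2$. An invariant random set of density at least $1/N$ then contains both $1$ and $s$ with positive probability, for some $s\in S$. Thus it is not independent. An invariant random $N$-coloring would have a color class of density at least $1/N$, and (2) follows.

For (1), divide the circle $\mathbb{R}/12\Z$ into three half-open arcs of length $4$. Any map from the vertices to this circle whose increment along each edge lies in $[4,8]$ gives a $3$-coloring. By \eqref{defect}, $q$ modulo $12$ is such a map on the Cayley graph. The Cayley graph is not bipartite, since a uniformly chosen side would contradict (2).

Finally, let $G$ be the Schreier graph of a free Borel action, with edges $\{x,s\cdot x\}$ for $s\in S$. Write $q(y,x)=q(g)$ when $y=g\cdot x$. Apply Lemma~\ref{asi} with $r=14$, and choose a base point in each of the resulting finite components in a Borel way. A vertex $x$ within distance $7$ of $U_i$ is within distance $7$ of a unique one of its components. If $o_i$ is the base point of that component, put $h_i(x)=q(x,o_i)$.

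Where both $h_0$ and $h_1$ are defined, let $n$ be the least integer with $|q(o_1,o_0)-12n|\leq6$, and put $u=h_0-h_1-12n$. By \eqref{defect}, $|u|\leq7$. Let $t(x)=\max\{0,1-d_G(x,U_0)/7\}$, and define, modulo $12$,
\[ \theta=h_0\ \text{ on }U_0,\qquad\theta=h_1+tu\ \text{ on }U_1,\]
where $tu$ means $0$ if $t=0$. The two formulas agree modulo $12$ at vertices of $U_0$ adjacent to $U_1$.

Let $y=s\cdot x$ with $s\in S$. If both vertices are in $U_0$, or if $t(x)=t(y)=0$, then $\theta(y)-\theta(x)$ is within $1$ of $6$ by \eqref{defect}. Otherwise the second formula applies at both vertices, with the same $o_0$ and $o_1$, and
\[ \theta(y)-\theta(x)=(1-t(y))\big(h_1(y)-h_1(x)\big)+t(y)\big(h_0(y)-h_0(x)\big)+\big(t(y)-t(x)\big)u(x).\]
The sum of the first two terms is within $1$ of $6$, and the last term has absolute value at most $1$. So all increments of $\theta$ lie in $[4,8]$, and $\theta$ gives the required Borel $3$-coloring.
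\end{proof}

\begin{thebibliography}{99}

\bibitem{BHT} F. Bencs, A. Hru\v{s}kov\'a and L. M. T\'oth, \emph{Factor-of-iid balanced orientation of non-amenable graphs}, European J. Combin. 115 (2024).

\bibitem{BM} V. Bergelson and R. McCutcheon, \emph{Recurrence for semigroup actions and a non-commutative Schur theorem}, Contemp. Math. 215 (1998).

\bibitem{BBW} A. Bernshteyn, M. Bowen and F. Weilacher, \emph{Measurable matchings in unbalanced graphs}, arXiv:2606.11558.

\bibitem{two} \emph{Borel edge coloring of two-ended Schreier graphs}, arXiv:2612.10338.

\bibitem{BKW} O. V. Borodin, A. V. Kostochka and D. R. Woodall, \emph{List edge and list total colourings of multigraphs}, J. Combin. Theory Ser. B 71 (1997).

\bibitem{BPZ} M. Bowen, A. Poulin and J. Zomback, \emph{One-ended spanning trees and definable combinatorics}, Trans. Amer. Math. Soc. (2024).

\bibitem{BW} M. Bowen and F. Weilacher, \emph{Definable K\H{o}nig theorems}, Proc. Amer. Math. Soc. 151 (2023).

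\bibitem{trees} S. Brandt, Y.-J. Chang, J. Greb\'ik, C. Grunau, V. Rozho\v{n} and Z. Vidny\'anszky, \emph{Local problems on trees from the perspectives of distributed algorithms, finitary factors, and descriptive combinatorics}, ITCS 2022.

\bibitem{CJMST} C. Conley, S. Jackson, A. Marks, B. Seward and R. Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. 172 (2023).

\bibitem{CM} C. Conley and B. Miller, \emph{A bound on measurable chromatic numbers of locally finite Borel graphs}, Math. Res. Lett. 23 (2016).

\bibitem{CL} E. Cs\'oka and G. Lippner, \emph{Invariant random perfect matchings in Cayley graphs}, Groups Geom. Dyn. 11 (2017).

\bibitem{GS} D. Gale and L. S. Shapley, \emph{College admissions and the stability of marriage}, Amer. Math. Monthly 69 (1962).

\bibitem{Ga} F. Galvin, \emph{The list chromatic index of a bipartite multigraph}, J. Combin. Theory Ser. B 63 (1995).

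\bibitem{KL} A. Kastner and C. Lyons, \emph{Baire measurable matchings in non-amenable graphs}, arXiv preprint, 2023.

\bibitem{KST} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999).

\bibitem{Kun} G. Kun, \emph{The measurable Hall theorem fails for treeings}, arXiv preprint, 2021.

\bibitem{La} M. Laczkovich, \emph{Closed sets without measurable matching}, Proc. Amer. Math. Soc. 103 (1988).

\bibitem{LN} R. Lyons and F. Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups}, European J. Combin. 32 (2011).

\bibitem{Ma} A. Marks, \emph{A determinacy approach to Borel combinatorics}, J. Amer. Math. Soc. 29 (2016).

\bibitem{MU} A. Marks and S. Unger, \emph{Baire measurable paradoxical decompositions via matchings}, Adv. Math. 289 (2016).

\bibitem{QW} L. Qian and F. Weilacher, \emph{Descriptive combinatorics, computable combinatorics, and ASI algorithms}, arXiv:2206.08426.

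\bibitem{Ro} P. Rolli, \emph{Quasi-morphisms on free groups}, arXiv preprint, 2009.

\bibitem{We} F. Weilacher, \emph{Borel edge colorings for finite dimensional groups}, Israel J. Math. (2024).

\end{thebibliography}

\end{document}
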